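# Weighted Subgraph Counting Is Complete for Termination of Induced Subgraph Rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider graph and hypergraph transformation rules that replace an induced subgraph by another graph on the same nodes. We show that termination on all finite graphs is decidable for such systems, in polynomial time when the arity of edges is bounded. Every terminating system has derivational complexity $\Theta(n^d)$ for an integer $d$, which the algorithm also computes. The weighted subgraph counts of Overbeek and Endrullis are complete for these systems: a system terminates in $O(n^k)$ steps if and only if some weighted count of induced subgraphs with at most $k$ nodes decreases in every step. Decidability extends to node deletion, node merging and parallel edges.

## 1. Introduction

Termination of graph transformation is undecidable [Plu98], and work on the subject has concentrated on sufficient criteria. One such criterion, due to Overbeek and Endrullis [OE24], fixes a finite set of weighted *tiles* and measures a graph by the total weight of their occurrences. Their paper gives conditions under which a given measure decreases. It leaves open how to find suitable tiles, how to recognize that none exist, and how to account for the absence of edges. Behind these questions lies a more basic one: which terminating systems can be explained by counting subgraphs?

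In this paper, we answer these questions for *replacement rules*. Such a rule may inspect the labels, edges and non-edges among its matched nodes, and may change them arbitrarily. It cannot create nodes or inspect the context. For finite systems of replacement rules we prove the following (Theorem 4.15).

1. **Termination and relative termination are decidable.** For graphs, and for hypergraphs of bounded arity, polynomial time suffices.
2. **The derivational complexity is determined exactly.** Each rule either occurs in a cycle, or can be applied at most $\Theta(n^d)$ times in a derivation on $n$ nodes. The integer $d$ is computed by the same algorithm.
3. **Subgraph counting is complete.** Every terminating system has a decreasing weighted count of induced subgraphs. The least tile size that works equals the degree of the derivational complexity.

Decidability is lost if rules may create and delete nodes [Plu98], or test the context for the absence of a node label (Remark 4.20).

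We first fix notation (Section 2) and recall the results that we use (Section 3). We then prove the main theorem and extend it to other rule formats (Section 4). Examples follow (Section 5), and then a comparison with earlier work (Section 6) and some open questions (Section 7).

## 2. Preliminaries

### 2.1. Basic Notions

We write $[j]=\{1,\dots,j\}$. Fix $r\ge1$ and a finite set $\Sigma$ of relation symbols with arities in $[r]$.

**Definition 2.1 (Structure).** A *fact* over a set $V$ is an expression $P(v_1,\dots,v_a)$, where $P\in\Sigma$ has arity $a$ and $v_i\in V$. A *structure* $G$ consists of a finite set of nodes $V_G$ and a set of facts over $V_G$. For an injection $f:X\to V_G$, the structure $G[f]$ on $X$ consists of the facts that $f$ maps to facts of $G$. We call $f$ an *embedding* of $T$ if $G[f]=T$.

For $r=2$, structures are directed graphs with node and edge labels, in which parallel edges have distinct labels.

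**Notation 2.2 (Tuples, Types and States).** A *tuple* of $V$ is an injection $x:[j]\to V$ of *size* $j$, where $1\le j\le r$. Its *subtuples* are the maps $x\circ y$ for tuples $y$ of $[j]$. These include the reorderings of $x$.

A *type* of size $j$ is a structure on $[j]$. Its *state* is the set of those of its facts that mention all of $[j]$. A tuple $x$ of $V_G$ has type $G[x]$, and we write $G\langle x\rangle$ for the state of this type.

For graphs, the state of a node consists of its labels and loops. The state of a pair consists of the edges between its two nodes.

**Definition 2.3 (Replacement Rule).** A *replacement rule* $\rho$ is a pair of structures $L_\rho,R_\rho$ on the same nonempty set $V_\rho$. An embedding $m$ of $L_\rho$ into $G$ induces a *step* $G\Rightarrow_\rho H$. Here $H$ arises from $G$ by replacing the facts over $m(V_\rho)$, so that $H[m]=R_\rho$.

A *placement* in $V$ is a pair $(\rho,m)$ with $m:V_\rho\to V$ injective. For every tuple $y$ of $V_\rho$, it *covers* $m\circ y$ *with* $y$, and *performs the transition* $L_\rho\langle y\rangle\to R_\rho\langle y\rangle$ on $m\circ y$.

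Each fact mentions exactly the entries of some tuple. A structure on $V$ is therefore the same thing as an assignment of states to the tuples of $V$ that is compatible with reordering. This gives the following description of derivations.

**Lemma 2.4.** A sequence of placements in $V_G$ is a derivation from $G$ iff, for every tuple $z$, the transitions performed on $z$ form a walk starting at $G\langle z\rangle$. This walk ends at the state of $z$ in the final structure. ∎

### 2.2. Termination

Throughout, $\mathcal R$ is a finite set of replacement rules. It is *terminating* if no structure admits an infinite derivation. A set $\mathcal R_1$ *terminates relative to* $\mathcal R_2$ if no $(\mathcal R_1\cup\mathcal R_2)$-derivation has infinitely many $\mathcal R_1$-steps. A *cycle* is a nonempty derivation from a structure to itself.

**Definition 2.5 (Derivational Complexity).** For $\rho\in\mathcal R$, let $N_\rho(n)$ be the supremum of the number of $\rho$-steps in an $\mathcal R$-derivation on $n$ nodes. The *derivational complexity* of $\mathcal R$ is the supremum of the lengths of these derivations, as a function of $n$.

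Both functions are monotone, since adding nodes does not invalidate a derivation.

## 3. Background

### 3.1. Weighted Subgraph Counting

**Definition 3.1 (Tiling Weight Function [OE24]).** Let $\mathbb T$ be a finite set of structures, called *tiles*, with weights $\mathbf{wt}:\mathbb T\to\mathbb N$. The associated *tiling weight function* is
$$G\;\longmapsto\;\sum_{T\in\mathbb T}\mathbf{wt}(T)\cdot|\{\text{embeddings of }T\text{ into }G\}|.$$
It is *decreasing* (*non-increasing*, *invariant*) for $\rho$ if its value drops (does not grow, does not change) in every $\rho$-step.

**Remark 3.2.** In the category of structures and homomorphisms, the embeddings are the regular monomorphisms. So Definition 3.1 is the measure of [OE24] for $\mathcal A=\mathrm{rm}(\mathbf C)$. Replacement rules are PBPO⁺ rules in this category. The interface $K$ is $V_\rho$ without facts, and $L'$ and $K'$ extend $L_\rho$ and $K$ by one context node and all facts mentioning that node.

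### 3.2. Two Classical Theorems

**Theorem 3.3 (Tucker [Tuc56]).** For vectors $\delta_1,\dots,\delta_N\in\mathbb Q^p$ there exist $\lambda\in\mathbb Q_{\ge0}^N$ and $w\in\mathbb Q^p$ such that $\sum_i\lambda_i\delta_i=0$, and such that $w\cdot\delta_i\ge0$ and $\lambda_i+w\cdot\delta_i>0$ for all $i$. ∎

For any $\lambda'\geq0$ with $\sum_i\lambda'_i\delta_i=0$, the products $w\cdot\delta_i$ vanish on the support of $\lambda'$. Hence $\lambda$ has the largest support among these vectors, and $w\cdot\delta_i>0$ exactly outside that support.

**Theorem 3.4 (Herwig [Her95]; see also [HKN22]).** Every finite relational structure $A$ is an induced substructure of a finite structure $U$ such that every isomorphism between induced substructures of $A$ extends to an automorphism of $U$. ∎

## 4. Completeness of Counting Weighted Subgraphs

We first describe the idea. By Lemma 2.4, every tuple behaves like a finite automaton, and a step synchronizes the automata inside the match. In a long derivation, each automaton must enter its states about as often as it leaves them. This gives linear equations on the frequencies of the rules.

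The equations become stronger if tuples are sorted by properties that rarely change. Which properties change rarely depends on which rules are already known to be rare. We therefore define a chain $\mathcal R=S_0\supseteq S_1\supseteq\cdots$, in which $S_e$ will turn out to contain exactly the rules whose number of applications is not $O(n^e)$ (Section 4.1).

When a rule drops out of the chain, linear duality yields a weight function (Section 4.2). The harder task is to realize the solutions of the equations by actual derivations. A gluing lemma does this for cycles (Section 4.3). Iterating it, and evaluating the result over a finite field, gives derivations of the required polynomial length (Section 4.4).

### 4.1. Colours and Degrees

For the moment, let $S_0\supseteq S_1\supseteq\cdots$ be an arbitrary chain of subsets of $\mathcal R$.

**Definition 4.1 (Profiles and Colours).** For $t\ge0$ we define equivalences $\simeq_t$ and $\sim_t$ on the types of size $j$, by recursion on $j$.

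- $A\simeq_tB$ if $A$ and $B$ have the same state, and $A[y]\sim_tB[y]$ for all tuples $y$ of $[j]$ of size less than $j$.
- $\sim_t$ is the least equivalence that contains $\simeq_t$ and all pairs $(L_\rho[x],R_\rho[x])$ with $\rho\in S_{t+j}$ and $x$ a tuple of $V_\rho$ of size $j$.

The classes of $\simeq_t$ are the *$t$-profiles*, and the classes of $\sim_t$ are the *$t$-colours*.

In size $j$, the profiles depend only on $S_{t+1},\dots,S_{t+j-1}$. The colours depend in addition on $S_{t+j}$.

**Lemma 4.2.**

1. If $A\sim_tB$, then $A[y]\sim_tB[y]$ for all tuples $y$.
2. Shrinking the sets of the chain refines both equivalences. In particular, $\sim_{t+1}$ refines $\sim_t$.
3. Let $G\Rightarrow_\rho H$ be a step, and let $x$ be a tuple of size $j$ with exactly $i$ entries in the match. If $i=0$ or $\rho\in S_{t+i}$, then $G[x]\sim_tH[x]$. If moreover $i<j$, then $G[x]\simeq_tH[x]$.

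*Proof.* For (1), it suffices to consider the generating pairs of $\sim_t$. A reordering $y$ maps generating pairs to generating pairs. If $y$ has size $i<j$, the claim holds for $\simeq_t$ by definition. It holds for $(L_\rho[x],R_\rho[x])$ because $S_{t+j}\subseteq S_{t+i}$.

Claim (2) follows by induction on the size.

For (3), use induction on $j$. If $i=j$, then $(G[x],H[x])$ is a generating pair. If $i<j$, the step does not change the state of $x$. Every smaller subtuple has at most $i$ entries in the match, so it keeps its colour by the induction hypothesis. ∎

For a profile $p$, let $\#_pG$ be the number of tuples $x$ with $G[x]\in p$.

**Definition 4.3 (Balance).** A vector $\lambda\in\mathbb Q_{\ge0}^{\mathcal R}$ is *$(t,j)$-balanced* if
$$\sum_{\rho}\lambda_\rho\,(\#_pL_\rho-\#_pR_\rho)=0\qquad\text{for every }t\text{-profile }p\text{ of size }j.$$

We call a directed multigraph *Eulerian* if its edges can be arranged into one closed walk. Isolated vertices are ignored.

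**Lemma 4.4.** Let $\lambda\in\mathbb N^{\mathcal R}$ be $(t,j)$-balanced with support $S_{t+j}$, and let $c$ be a $t$-colour of size $j$. Let $\Gamma_c(\lambda)$ be the multigraph on states that has $\lambda_\rho$ edges $L_\rho\langle x\rangle\to R_\rho\langle x\rangle$ for every rule $\rho$ and every tuple $x$ with $L_\rho[x]\in c$. Then $\Gamma_c(\lambda)$ is Eulerian.

*Proof.* For $\rho\in S_{t+j}$ we have $L_\rho[x]\in c$ iff $R_\rho[x]\in c$. By Lemma 4.2(1), two types in $c$ have the same profile iff they have the same state. So the balance equations for the profiles inside $c$ say that in-degrees equal out-degrees.

Any two types in $c$ are linked by a chain of generating pairs. Each such pair either keeps the state or corresponds to an edge. Hence the multigraph is also connected. ∎

We now choose the chain.

**Definition 4.5 (Degree).** Let $S_0=\mathcal R$. For $e\ge1$, let $S_e$ be the union of the supports of all vectors $\lambda\ge0$ that

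- are supported in $S_{e-1}$, and
- are $(e-j,j)$-balanced for all $1\le j\le\min(e,r)$.

The *degree* of $\rho$ is $d_\rho=\min\{e\mid\rho\notin S_e\}\in\{1,2,\dots,\infty\}$. We write $S_\infty=\bigcap_eS_e$.

The recursion is well defined, because $(e-j)$-profiles of size $j$ depend only on $S_{e-j+1},\dots,S_{e-1}$. Unless stated otherwise, profiles and colours from now on refer to this chain.

**Lemma 4.6.** For every $e\ge1$ the following exist.

1. A vector $\lambda^e\in\mathbb N^{\mathcal R}$ with support $S_e$ that is $(e-j,j)$-balanced for all $j\le\min(e,r)$.
2. A function $w_e$ from types of size at most $\min(e,r)$ to $\mathbb N$, which in size $j$ is constant on $(e-j)$-profiles, with the following property. Put
$$\Phi_e(G)=\sum_{x\text{ of size}\le\min(e,r)}w_e(G[x]).$$
Then $\Phi_e(L_\rho)=\Phi_e(R_\rho)$ for $\rho\in S_e$, and $\Phi_e(L_\rho)>\Phi_e(R_\rho)$ for $\rho\in S_{e-1}\setminus S_e$.

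*Proof.* Apply Theorem 3.3 to the vectors $\delta_\rho=(\#_pL_\rho-\#_pR_\rho)_p$ for $\rho\in S_{e-1}$, where $p$ ranges over the profiles occurring in Definition 4.5. Clear denominators. Since $L_\rho$ and $R_\rho$ have the same tuples, adding a constant to all entries of $w$ does not change $w\cdot\delta_\rho$. So $w$ can be made nonnegative. ∎

**Lemma 4.7.** The chain is constant from index $e^*=1+(r-1)|\mathcal R|$ onward. For fixed $r$, it is computable in polynomial time.

*Proof.* Suppose that $S_{e-r+1}=\dots=S_e$ for some $e\ge r$. Then the balance conditions defining $S_{e+1}$ are those defining $S_e$. They are satisfied by $\lambda^e$, so $S_{e+1}=S_e$. By induction, the chain is constant from index $e-r+1$ onward. Thus, starting at index 1, the chain loses a rule within every $r-1$ stages until it becomes constant. This proves the first claim.

For fixed $r$, only polynomially many types occur in the rules, and they are closed under taking subtuples. As $\simeq_t$ is transitive, two of these types that have the same colour are linked by generating pairs of types occurring in the rules. So their profiles and colours can be computed, size by size, as connected components. Each $S_e$ is then found by linear programming. ∎

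### 4.2. Constructing the Weight Function

**Theorem 4.8.** For every $k\ge1$ there is a tiling weight function, with tiles of at most $k$ nodes, that is decreasing for all rules with $d_\rho\le k$ and invariant for all other rules. Moreover, $N_\rho(n)=O(n^{d_\rho})$ whenever $d_\rho$ is finite.

*Proof.* Consider a step $G\Rightarrow_\rho H$ on $n$ nodes. Put $d=d_\rho$ and $\Delta_e=\Phi_e(G)-\Phi_e(H)$.

Let $x$ be a tuple of size $j\le\min(e,r)$ with $i<j$ entries in the match. By Lemma 4.2(3), its weight $w_e$ can change only if $\rho\notin S_{e-j+i}$, that is, only if $j-i\le e-d$.

If $e\le d$, this is impossible. Only the tuples inside the match then contribute, and $\Delta_e=\Phi_e(L_\rho)-\Phi_e(R_\rho)$. If $e>d$, every contributing tuple has at most $e-d$ entries outside the match. So there is a constant $C\in\mathbb N$, independent of the step, such that for all $e\le k$:
$$\Delta_e=0\ \text{ if }e<d,\qquad\Delta_e\ge1\ \text{ if }e=d,\qquad|\Delta_e|\le Cn^{e-d}\ \text{ if }e>d.$$

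Let $M=2C+1$, and define
$$\Psi(G)=\sum_{e=1}^k(M\,|V_G|)^{k-e}\,\Phi_e(G).$$
If $d>k$, then $\Psi(G)=\Psi(H)$. If $d\le k$, then
$$\Psi(G)-\Psi(H)\;\ge\;(Mn)^{k-d}\Bigl(1-C\sum_{a\ge1}M^{-a}\Bigr)\;\ge\;\tfrac12(Mn)^{k-d}>0.$$
Since $0\le\Psi(G)=O(n^k)$, the choice $k=d_\rho$ gives $N_\rho(n)=O(n^{d_\rho})$.

It remains to express $\Psi$ by tiles. Its $e$-th term is the sum of $M^{k-e}w_e(G[x])$ over all choices of a tuple $x$ of size at most $\min(e,r)$ and an arbitrary sequence of $k-e$ nodes. Group the summands of all terms by the set $X$ of nodes involved. Then $|X|\le k$, and $X$ contributes a natural number $f(T)$ that depends only on the isomorphism class $T$ of the substructure induced on $X$. Hence $k!\,\Psi$ is the tiling weight function with weights $\mathbf{wt}(T)=k!\,f(T)/|\mathrm{Aut}(T)|\in\mathbb N$. ∎

### 4.3. Gluing Rules into Cycles

We will need to glue whole programs as well as rules, and to control where they overlap. The next definition covers both uses.

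**Definition 4.9 (Template).** A *template* $\theta$ consists of two structures $L_\theta,R_\theta$ on a set $V_\theta$, and a set of *shared* tuples of $V_\theta$ that is closed under subtuples. Placements of templates are defined as for rules.

Let $\Theta$ be a finite nonempty set of templates with disjoint node sets. A *colouring* $\chi$ assigns colours to their shared tuples, such that $\chi(x)=\chi(x')$ implies that $x$ and $x'$ have the same size and that $\chi(x\circ y)=\chi(x'\circ y)$ for all $y$. For a colour $c$, the multigraph $\Gamma_c$ has the tuples $x$ of colour $c$ as its edges. An edge $x$ from template $\theta$ leads from $L_\theta\langle x\rangle$ to $R_\theta\langle x\rangle$.

**Lemma 4.10 (Gluing Lemma).** Suppose that every $\Gamma_c$ is Eulerian. Then there are a finite set $V$ and a sequence of placements in $V$, in which all templates occur the same positive number of times, with the following property. If a tuple $z$ of $V$ is covered with $x_1,\dots,x_p$, in this order and with $p\geq1$, then either

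- **(a)** $p=1$ and $x_1$ is not shared; or
- **(b)** all $x_a$ are shared and have the same colour $c$, and $x_1\cdots x_p$ is a closed walk that traverses all edges of $\Gamma_c$ equally often.

*Proof.* We first obtain the right multiplicities, and then the right order.

*Step 1: a symmetric base.* Let $A$ be the structure on $\bigcup_\theta V_\theta$ with one relation for each colour, holding exactly for the tuples of that colour. Let $U$ be given by Theorem 3.4. If $\chi(x)=\chi(x')$, then $x(i)\mapsto x'(i)$ is an isomorphism between induced substructures of $A$. So $x$ and $x'$ lie in one orbit of $\mathrm{Aut}(U)$. Conversely, automorphisms preserve the colour relations. Hence the tuples of $A$ in the orbit of a shared tuple are exactly those of its colour.

The *base list* consists of the placements $(\theta,g|_{V_\theta})$, one for each $\theta\in\Theta$ and each $g\in\mathrm{Aut}(U)$. Call a tuple of $U$, and also its set of entries, *shared* if the tuple lies in the orbit of a shared tuple. Nonempty subsets of shared sets are shared.

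The base list covers a shared tuple $u$ with exactly the tuples of one colour. It does so equally often with each of them, namely $|\mathrm{Stab}(u)|$ times. It covers the other tuples of $U$ only with non-shared tuples.

*Step 2: pictures.* A *picture* consists of a finite set $V$, a map $\pi:V\to U$, and a sequence of placements in $V$, such that:

- composing the placements with $\pi$ yields a positive multiple of the base list, as a multiset; and
- a tuple that is covered with a non-shared tuple is covered only once.

Placing the members of the base list on disjoint sets, in any order, gives a picture.

A picture is *good at* a shared set $\tau\subseteq U$ if (b) holds for every covered tuple $z$ such that $\pi\circ z$ enumerates $\tau$. It suffices to check this for one enumeration of $\tau$, since reordering is compatible with colours and states. A picture that is good at all shared sets proves the lemma.

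We treat the shared sets in order of non-increasing size. Suppose that we have a picture that is good at all sets preceding $\tau$. We construct one that is also good at $\tau$.

*Step 3: the new picture.* Let $u$ enumerate $\tau$, let $j=|\tau|$, and let $c$ be the colour belonging to $u$. After adding uncovered nodes, we may identify each fibre $\pi^{-1}(u(i))$ with a copy of $\mathbb Z_M$, for a common $M$. The tuples $z$ with $\pi\circ z=u$ then form the group $Z=\mathbb Z_M^j$. This group acts on $W=\pi^{-1}(\tau)$, by adding the $i$-th coordinate in the $i$-th fibre.

A placement covers at most one element of $Z$, because its composite with $\pi$ is injective. Number the placements that cover one by $a\in\mathbb Z_p$, in order of occurrence. Say that placement $a$ covers $z_a\in Z$ with $x_a$.

By Step 1, the $x_a$ list all edges of $\Gamma_c$ equally often. Since $\Gamma_c$ is Eulerian, there is an enumeration $a_1,\dots,a_p$ of $\mathbb Z_p$ such that $x_{a_1}\cdots x_{a_p}$ is a closed walk. Regard the sequence of placements as cyclic, and cut it into segments $B_a$. Segment $B_a$ starts with placement $a$ and ends just before placement $a+1$.

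We take one copy of the picture for each $(s,\gamma)\in\mathbb Z_p\times Z$, and glue the copies along $W$. Formally, let
$$V'=W\uplus\bigl((V\setminus W)\times\mathbb Z_p\times Z\bigr),\qquad f_{s,\gamma}(v)=\begin{cases}v+\gamma&\text{if }v\in W,\\(v,s,\gamma)&\text{otherwise.}\end{cases}$$
Let $\pi':V'\to U$ be the map with $\pi'\circ f_{s,\gamma}=\pi$ for all $(s,\gamma)$. The new sequence is produced by three nested loops:

> for $i=0,\dots,p-1$; for $z\in Z$; for $a=a_1,\dots,a_p$: append the image of $B_a$ under $f_{a-i,\;z-z_a}$.

*Step 4: verification.* In round $i$, copy $(s,\gamma)$ receives exactly one segment. This is $B_{s+i}$, appended when $z=\gamma+z_{s+i}$. So each copy runs through a cyclic rotation of the old sequence. In particular, the new sequence projects to a multiple of the base list.

A tuple with an entry outside $W$ is covered by at most one copy. Its list of covering tuples is a rotation of the corresponding list in the old picture. So (a) and (b) are preserved for such tuples.

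A covered tuple inside $W$ projects into $\tau$. It is therefore covered with shared tuples only. It also cannot lie over a set preceding $\tau$, since those sets are not subsets of $\tau$. Hence we have a picture that is good at all preceding sets.

Finally, let $z\in Z$. In each round, $z$ is covered precisely by the first placements of the segments appended in the iteration for $z$. These cover it with $x_{a_1},\dots,x_{a_p}$, in this order. So $z$ sees this closed walk $p$ times, and the new picture is good at $\tau$. ∎

Call a nonzero $\lambda\in\mathbb N^{\mathcal R}$ with support $S$ *recurrent* if it is $(0,j)$-balanced for all $j\le r$ with respect to the constant chain $S\supseteq S\supseteq\cdots$.

**Corollary 4.11.** For every recurrent $\lambda$ there is a cycle that uses exactly the rules in the support of $\lambda$. In particular, if $S_\infty\ne\emptyset$, then some cycle uses all rules of $S_\infty$.

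*Proof.* Take $\lambda_\rho$ disjoint copies of each rule $\rho$ as templates. Let all tuples be shared, and colour $x$ by the colour of $L_\rho[x]$ for the constant chain. This is a colouring by Lemma 4.2(1). The multigraphs $\Gamma_c=\Gamma_c(\lambda)$ are Eulerian by Lemma 4.4.

Apply Lemma 4.10. Give each covered tuple the initial state of its closed walk, and every other tuple the empty state. By Lemma 2.4, we obtain a cycle.

For the last claim, observe that $\lambda^e$ is recurrent for $e\ge e^*+r$, by Lemma 4.7. ∎

### 4.4. Constructing Long Derivations

Fix $D\ge2$ with $S_{D-1}\ne\emptyset$. We construct derivations on $O(q)$ nodes that apply every rule of $S_{D-1}$ at least $q^D$ times. They are described by a program that does not depend on $q$, and that consists of loops nested to depth $D$. Each loop will be run $q$ times.

**Definition 4.12 (Program).** For $1\le b\le D$, a *$b$-program* over a finite set $V$ is either

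- an *instruction*, which is a placement $(\rho,m)$ in $V$ with $\rho\in S_{b-1}$; or
- if $b<D$, a nonempty finite sequence of $(b+1)$-programs over $V$, called its *members*.

An instruction that occurs in a program as an $\ell$-program has *depth* $\ell$. For each tuple $y$ of $V_\rho$ of size $j$, such an occurrence of $(\rho,m)$ *uses* the tuple $m\circ y$. This use has *level* $\ell-j$, *type* $L_\rho[y]$, and *transition* $L_\rho\langle y\rangle\to R_\rho\langle y\rangle$.

A used tuple is *open* in a $b$-program if it has a use of level less than $b$. Otherwise it is *closed*.

We define recursively when a program $P$ is *well formed*, together with a transition $\mathrm{tr}_P(x)$ for each used tuple $x$. All members of $P$ must be well formed, and in addition:

- **(W1)** Each open tuple $x$ has exactly one use. We let $\mathrm{tr}_P(x)$ be the transition of that use.
- **(W2)** For each closed tuple $x$, the transitions $\mathrm{tr}_Q(x)$ of the members $Q$ that use $x$ form a closed walk, in their order of occurrence. We let $\mathrm{tr}_P(x)$ be the loop at the initial state of this walk.

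An instruction has only open tuples, and is well formed. By induction, $\mathrm{tr}_P$ is compatible with reordering, and the source of $\mathrm{tr}_P(x)$ is the source of the transition of some use of $x$.

**Lemma 4.13 (Running a Program).** Let $P$ be a well-formed 1-program over $V$, and let $q\ge|V|$ be prime. Then there is a derivation on $V\times\mathbb F_q$ to which every instruction of depth $\ell$ contributes $q^\ell$ steps with its rule.

*Proof.* Identify $V$ with a subset of $\mathbb F_q$. For a $b$-program $Q$ and $c\in\mathbb F_q^b$, we define a sequence $Q(c)$ of placements in $V\times\mathbb F_q$.

- If $Q$ is an instruction $(\rho,m)$, then $Q(c)$ is the single placement of $\rho$ by $v\mapsto(m(v),h_c(m(v)))$, where
$$h_c(X)=c_1X^{b-1}+c_2X^{b-2}+\dots+c_b.$$
- If $Q$ is a sequence, go through its members $Q'$ in order. For each of them, append $Q'(c,c')$ for all $c'\in\mathbb F_q$.

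A *lift* of a tuple $x$ of $V$ is a tuple of $V\times\mathbb F_q$ whose first components form $x$. Only lifts of used tuples are ever covered.

Suppose that an instruction of depth $\ell$ uses a tuple $x$ of size $j$, and let $\tilde x$ be a lift of $x$. The placement for $c$ covers $\tilde x$ iff $h_c$ takes $j$ prescribed values at $j$ distinct points. Polynomial interpolation therefore gives:

> $(*)$ If $\ell\ge j$, then for each choice of $c_1,\dots,c_{\ell-j}$, exactly one choice of the remaining $j$ coefficients covers $\tilde x$. If $\ell\le j$, then at most one $c\in\mathbb F_q^\ell$ covers $\tilde x$.

*Claim.* If $x$ is closed in a well-formed $b$-program $Q$, then on every lift $\tilde x$ of $x$, the sequence $Q(c)$ performs a closed walk at the source of $\mathrm{tr}_Q(x)$.

We use induction on $D-b$. Let $Q'$ be a member that uses $x$, and consider the block formed by the sequences $Q'(c,c')$ for $c'\in\mathbb F_q$.

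- If $x$ is closed in $Q'$, then by induction each $Q'(c,c')$ performs a closed walk on $\tilde x$ at the source of the loop $\mathrm{tr}_{Q'}(x)$.
- If $x$ is open in $Q'$, then it has a single use in $Q'$. The level of this use is less than $b+1$, and it is at least $b$ because $x$ is closed in $Q$. So its depth is $b+j$. By $(*)$, the block covers $\tilde x$ exactly once, and it performs $\mathrm{tr}_{Q'}(x)$.

In both cases, the block performs a walk from the source to the target of $\mathrm{tr}_{Q'}(x)$. The claim now follows from (W2).

Concatenate the sequences $P(c_1)$ for all $c_1\in\mathbb F_q$. Start from the structure in which each lift of a used tuple $x$ has the source of $\mathrm{tr}_P(x)$ as its state, and all other states are empty.

On lifts of closed tuples, the transitions form a walk by the claim. An open tuple has a single use, of level at most 0. So its lifts are covered at most once by $(*)$, and are then in the required state. By Lemma 2.4 the sequence is a derivation. An instruction of depth $\ell$ is executed once for each $c\in\mathbb F_q^\ell$. ∎

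**Lemma 4.14 (Building a Program).** For each $1\le b<D$ there is a well-formed $b$-program $P_b$, which is a sequence, such that:

1. for each $b<\ell\le D$, the vector counting the instructions of depth $\ell$ by rule is a positive multiple of $\lambda^{\ell-1}$; and
2. the types of all uses of a closed tuple have the same $(b-1)$-colour.

*Proof.* We use downward induction on $b$. Consider the following $(b+1)$-programs, on disjoint node sets:

- $\lambda^b_\rho$ copies of the instruction $(\rho,\mathrm{id})$, for each $\rho\in S_b$; and
- one copy of $P_{b+1}$, provided that $b+1<D$.

All instructions in $P_{b+1}$ have depth at least $b+2$. So, taken together, these programs satisfy the counting condition (1).

*Templates.* We turn each of these programs $Q$ into a template. The left and right states of a used tuple $x$ are the source and target of $\mathrm{tr}_Q(x)$. Unused tuples have empty states.

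A tuple is shared if it has a use of level at least $b$. Subtuples of shared tuples are shared, since passing to a subtuple does not lower the level of a use. By (W1), all uses of a shared tuple have level at least $b$.

We colour a shared tuple by the $(b-1)$-colour of the type of any of its uses. This is well defined. Indeed, an open tuple of $Q$ has only one use. All uses of a closed tuple of $Q=P_{b+1}$ have the same $b$-colour, and hence the same $(b-1)$-colour by Lemma 4.2(2). By Lemma 4.2(1), we have a colouring.

*The multigraphs are Eulerian.* Let $c$ be a colour of size $j$ that occurs. Then $b+j\le D$. The edges of $\Gamma_c$ are of two kinds.

The first kind consists of the tuples with a use of level exactly $b$, that is, of depth $b+j$. These tuples are open in their program, so by (W1) they correspond bijectively to such uses. By the counting condition, they form the multigraph $\Gamma_c(\lambda)$, where $\lambda$ is a positive multiple of $\lambda^{b+j-1}$. This vector has support $S_{b+j-1}$ and is $(b-1,j)$-balanced by Lemma 4.6. So $\Gamma_c(\lambda)$ is Eulerian by Lemma 4.4.

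The second kind consists of closed tuples of $P_{b+1}$. Each of these is a loop at a state $L_\rho\langle y\rangle$ that comes from a use of some depth $\ell>b+j$. Here $L_\rho[y]\in c$ and $\rho\in S_{\ell-1}\subseteq S_{b+j-1}$. So the loop is attached to the source of an edge of the first kind. Therefore $\Gamma_c$ is Eulerian.

*Gluing.* Apply Lemma 4.10. Let $P_b$ be the resulting sequence, with each placed template replaced by the correspondingly renamed program. All members are well formed. Condition (1) holds because all templates occur equally often.

Let $z$ be a tuple used in $P_b$. In case (a) of Lemma 4.10, $z$ lies in just one member and is not shared there. So it has a use of level less than $b$, and this is its only use by (W1) for that member. Thus $z$ is open and satisfies (W1).

In case (b), every member covering $z$ uses it, and only at levels at least $b$. Thus $z$ is closed. The closed walk in (b) gives (W2), and the common colour gives condition (2). ∎

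### 4.5. The Main Result

**Theorem 4.15 (Termination and Complexity by Subgraph Counting).** Let $\mathcal R$ be a finite set of replacement rules.

1. If $d_\rho=\infty$, then $\rho$ is applied in a cycle. Otherwise, $N_\rho(n)=\Theta(n^{d_\rho})$.
2. For $k\ge1$, we have $d_\rho\le k$ iff some tiling weight function with tiles of at most $k$ nodes is decreasing for $\rho$ and non-increasing for all rules. A single function works for all rules of degree at most $k$.
3. All finite degrees are at most $1+(r-1)|\mathcal R|$. The degrees are computable, and in polynomial time if $r$ is fixed.

*Proof.* For (1), the case $d_\rho=\infty$ is Corollary 4.11, and the upper bound is Theorem 4.8. For the lower bound, let $D=d_\rho$ be finite, so that $\rho\in S_{D-1}$.

If $D=1$, then disjoint copies of $L_\rho$ give $N_\rho(n)\ge\lfloor n/|V_\rho|\rfloor$.

If $D\ge2$, take the program $P_1$ of Lemma 4.14, and let $V$ be its node set. It contains an instruction of depth $D$ with rule $\rho$. For large $n$, Bertrand's postulate provides a prime $q\ge|V|$ with $n/(4|V|)\le q\le n/|V|$. Lemma 4.13 then gives $N_\rho(n)\ge q^D=\Omega(n^D)$.

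For (2), one direction and the last sentence are Theorem 4.8. Conversely, a tiling weight function with tiles of at most $k$ nodes takes natural values of size $O(n^k)$. If it is decreasing for $\rho$ and non-increasing for all rules, then $N_\rho(n)=O(n^k)$. So $d_\rho\le k$ by (1).

Part (3) is Lemma 4.7. ∎

**Corollary 4.16 (Completeness).** The following are equivalent:

1. $\mathcal R$ is terminating;
2. $\mathcal R$ has polynomial derivational complexity;
3. some tiling weight function is decreasing for all rules of $\mathcal R$;
4. $S_\infty=\emptyset$.

For nonempty terminating $\mathcal R$, the derivational complexity is $\Theta(n^d)$, where $d=\max_\rho d_\rho$ is also the least possible maximum tile size in (3). More generally, $\mathcal R_1\subseteq\mathcal R$ terminates relative to $\mathcal R\setminus\mathcal R_1$ iff $\mathcal R_1\cap S_\infty=\emptyset$. ∎

### 4.6. Other Rule Formats

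**Remark 4.17 (Partial Patterns).** A rule may require only that certain facts among its nodes are present and certain others absent, and it may allow non-injective matches. If it only adds and deletes facts among these nodes, it generates the same steps as a finite set of replacement rules, with one rule for each way of identifying nodes and completing the pattern. So Theorem 4.15 applies, although the translation can be exponential.

**Corollary 4.18 (Deleting and Merging Nodes).** Extend $\mathcal R$ by arbitrary rules all of whose steps reduce the number of nodes. The extended system terminates iff $\mathcal R$ does, and in that case it has a decreasing tiling weight function.

*Proof.* Let $\Psi\le Cn^k$ be a decreasing tiling weight function for $\mathcal R$, where $n$ is the number of nodes and $C\in\mathbb N$. Then $\Psi+(C+1)n^{k+1}$ also decreases when $n$ drops, because $n^{k+1}-(n-1)^{k+1}\ge n^k$. After multiplication by $(k+1)!$, it is a tiling weight function by the grouping argument of Theorem 4.8. ∎

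We next allow parallel edges. Let $\Sigma'$ be a second finite signature with arities in $[r]$. A *multistructure* is a structure together with a finite multiset of $\Sigma'$-facts over its nodes. A *multirule* is a replacement rule $\rho$ together with two multisets of $\Sigma'$-facts over $V_\rho$. A step at $m$ additionally requires and removes the image of the first multiset, and adds the image of the second. This includes all DPO rules on labelled multigraphs, with monic matching, whose morphisms are bijective on nodes and whose left morphism is monic.

**Theorem 4.19 (Parallel Edges).** Termination of finite sets of multirules is decidable, and in polynomial time for fixed $r$.

*Proof.* Let $\varphi$ range over the $\Sigma'$-facts over $[j]$ that mention all of $[j]$, for $j\le r$. For a tuple $x$ of $V_\rho$ of size $j$, let $\mathrm{eff}_\rho(x,\varphi)$ be the net number of copies of the fact $x(\varphi)$ that $\rho$ adds.

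For a set $S$ of rules, form profiles and colours with respect to the constant chain $S$. Call a vector $\lambda\ge0$ supported in $S$ *$S$-admissible* if it is $(0,j)$-balanced for all $j$, and if
$$\sum_\rho\lambda_\rho\sum_{x:\,L_\rho[x]\in c}\mathrm{eff}_\rho(x,\varphi)\ge0\tag{$\dagger$}$$
for all colours $c$ and all $\varphi$ of the same size. We claim that the system is non-terminating iff some nonempty $S$ is the support of an $S$-admissible vector.

Given such a vector, scale it to an integer vector, which is then recurrent. Take the cycle constructed in Corollary 4.11. By Lemma 4.10(b), the net change in the multiplicity of a fact $z(\varphi)$, for $z$ covered, is a positive multiple of the left side of $(\dagger)$ for the colour of $z$. So no multiplicity decreases over the cycle. If we start with enough copies of all $\Sigma'$-facts, the cycle can be repeated forever.

Conversely, by Dickson's lemma, an infinite derivation has a nonempty segment that restores the structure and decreases no multiplicity. Let $\lambda$ count the rules in this segment, and let $S$ be its support. By Lemma 4.2(3), every tuple keeps its colour throughout the segment, and changes its profile only when it is covered. Counting the tuples of each profile gives the balance equations. Summing the multiplicities of $z(\varphi)$ over the tuples $z$ of colour $c$ gives $(\dagger)$. This proves the claim.

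To decide the condition, start with the set $S$ of all rules. Repeatedly replace $S$ by the union of the supports of the $S$-admissible vectors, using linear programming. For $S'\subseteq S$, every $S'$-admissible vector is $S$-admissible, since by Lemma 4.2(2) the constraints for $S$ are sums of constraints for $S'$. So the iteration never removes a rule from a set that satisfies the condition. Its fixed point, if nonempty, satisfies the condition, because admissible vectors are closed under addition. ∎

**Remark 4.20 (Context Conditions).** Termination becomes undecidable, even for $r=1$, if a rule may require that certain labels do not occur outside its match. This follows from a standard encoding of a two-counter machine.

Represent the counters and a clock by the numbers of nodes carrying three labels, drawn from a pool of free nodes. One node holds the control state, and every rule requires that no other node holds one. Zero tests are context conditions. Every machine step also increments the clock. When the machine halts, it frees all counter and clock nodes one by one, and restarts once none remain.

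Every cycle must contain a restart, followed by a halting run from zero counters. So a cycle exists on some structure iff the machine halts.

## 5. Examples

**Example 5.1 (An Antipattern).** Consider the rule that adds a loop to a node without one. This is a simple-graph version of the rule used in [OE24] to motivate antipatterns. No nonzero vector is $(0,1)$-balanced, so the degree is 1. The tile is a node without a loop, counted by embeddings.

**Example 5.2 (Unlabelled Graphs).** Let all rules have undirected, loop-free graphs on both sides, represented by a symmetric relation. Looped nodes and asymmetric pairs never lie inside a match, so it makes no difference whether host graphs are required to be undirected and loop-free too.

All nodes of the rules have the same state, so $S_1=\mathcal R$. For every $e\ge2$, the balance conditions reduce to
$$\sum_\rho\lambda_\rho\,(|E(L_\rho)|-|E(R_\rho)|)=0.$$
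Hence the system terminates iff all rules increase the number of edges, or all rules decrease it. For instance, the rule that replaces an induced star with three leaves by a triangle on those leaves, isolating the centre within the match, has a cycle on some finite graph.

**Example 5.3 (Tiles Larger Than the Rules).** Consider the following rules, where all facts of each side are listed and $y$ is unlabelled:
$$\begin{aligned}\alpha&:\ \mathrm{on}(x)\ \Rightarrow\ \mathrm{off}(x), &\qquad \beta&:\ \mathrm{on}(x),\,a(x,y)\ \Rightarrow\ \mathrm{on}(x),\,b(x,y),\\ \zeta&:\ \mathrm{off}(x),\,z(x,y)\ \Rightarrow\ \mathrm{on}(x), &\qquad \gamma&:\ \mathrm{off}(x),\,b(x,y)\ \Rightarrow\ \mathrm{off}(x),\,a(x,y).\end{aligned}$$

- At stage 1, the only condition is $\lambda_\alpha=\lambda_\zeta$. So $S_1=\mathcal R$.
- At stage 2, the labels on and off have the same colour, so $\beta$ and $\gamma$ balance each other. Nothing creates $z$-edges, which forces $\lambda_\zeta=\lambda_\alpha=0$. So $S_2=\{\beta,\gamma\}$.
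- At stage 3, on and off have different colours. Then $\beta$ and $\gamma$ no longer balance, and $S_3=\emptyset$.

The derivational complexity is $\Theta(n^3)$. A decreasing tiling weight function exists, but it needs a tile with three nodes, although no rule has more than two.

**Example 5.4 (Arbitrary Degrees).** Take copies $\alpha_i,\beta_i,\gamma_i$ of the rules above, with labels $\mathrm{on}_i$ and $\mathrm{off}_i$, for $1\le i\le k$. Keep $\zeta$ only for $i=1$. For $i<k$, let $\beta_i$ also match a third node labelled $\mathrm{off}_{i+1}$ and relabel it $\mathrm{on}_{i+1}$.

The calculation of Example 5.3 repeats at each stage. It gives $d_{\alpha_i}=i+1$ and $d_{\beta_i}=d_{\gamma_i}=i+2$. So the degree can grow linearly with the number of rules, even for graphs and rules with at most three nodes.

## 6. Related Work

The measure studied here is due to Overbeek and Endrullis [OE24]. Their criterion for decreasingness is formulated categorically and also handles node creation and duplication, which we do not. It is a sufficient condition for given tiles. Qiu [Qiu25] gives a further sufficient condition for injective DPO rules. Our completeness theorem concerns the measure itself, and we do not claim that these criteria accept the functions of Theorem 4.8.

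Weighted type graphs [BKZ14, BKNZ15, EO26] count morphisms out of a graph rather than into it. They too provide sufficient conditions for termination.

The closest work on rewriting without node creation is by Bonfante and Guillaume [BG13]. They give weight-based criteria with quadratic and polynomial bounds on derivation length. Their rules may also redirect context edges and forbid edges to the context, and they report undecidability of termination in that setting. Their rules without these two features are covered by Remark 4.17 and Corollary 4.18, so termination is decidable for that fragment. Replacement rules also define the random *flip processes* of Garbe et al. [GHSS24], who study their typical evolution on large graphs.

Our algorithm follows a pattern known from vector addition systems with states. Kosaraju and Sullivan [KS88] detect cycles by repeatedly solving linear programs and refining components. Brázdil et al. [BCK+18], Leroux [Ler18] and Zuleger [Zul20] developed this into an analysis of polynomial running times. In particular, Zuleger determines exact exponents by layered linear programs and nested cycles. The alternation between linear duality and refinement in Section 4.1, and the use of nested loops for lower bounds, come from that line of work.

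Those results do not apply directly here, since they concern a fixed number of counters. We have one automaton for each tuple, and the automata of overlapping tuples must be synchronized by matches. Orbit-finite linear programming [GHL23] handles linear constraints indexed by tuples, but does not order the steps into a derivation. Lemmas 4.10, 4.13 and 4.14 address this difficulty.

Gluing copies of a picture along the fibres over one set at a time is borrowed from the partite construction of Nešetřil and Rödl [NR89]. The polynomials in Lemma 4.13 are used as in Reed–Solomon codes [RS60].

## 7. Conclusion and Future Work

For rules that replace induced subgraphs, termination is equivalent to the existence of a decreasing weighted subgraph count. A sequence of linear programs finds the weights or shows that none exist, and determines the exact growth rate of the number of applications of every rule.

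Several questions remain. Our construction of cycles produces very large graphs, and we do not know how large the smallest cycle can be. For rules with parallel edges, we decide termination but do not determine the derivational complexity. Finally, it would be useful to identify restricted forms of node creation under which subgraph counting remains complete.
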